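\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Prod}{Prod}
\DeclareMathOperator{\cf}{cf}
\newcommand{\A}{\mathcal A}\newcommand{\B}{\mathcal B}\newcommand{\D}{\mathcal D}
\newcommand{\Hc}{\mathcal H}\newcommand{\Lc}{\mathcal L}\newcommand{\Sc}{\mathcal S}
\newcommand{\U}{\mathcal U}\newcommand{\V}{\mathcal V}\newcommand{\T}{\mathbb T}
\newcommand{\fu}{\mathfrak u}\newcommand{\fv}{\mathfrak v}\newcommand{\fw}{\mathfrak w}
\newcommand{\Ht}{H^0_{\mathbf t}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{$t$-structures with Grothendieck hearts and large cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

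\begin{abstract}
We study when an AB5 heart of a $t$-structure has a generator. It has one whenever the ambient category is well generated and the associated cohomological functor preserves coproducts. This strengthens a theorem of Saor\'{\i}n and \v S\v tov\'{\i}\v cek, and it fails for perfectly generated categories.

Our main result concerns arbitrary $t$-structures. If Vop\v enka's principle is consistent, then the statement that every AB5 heart in the derived category of a ring is a Grothendieck category is independent of ZFC. We construct a counterexample in a model with infinitely many measurable cardinals. In the same model there is a well generated triangulated category which has no cogenerating set and whose dual does not satisfy Brown representability.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Grothendieck category is an AB5 abelian category with a generator. This paper asks whether, for the heart of a $t$-structure in a well generated triangulated category, the second requirement follows from the first.

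It does in many cases: for Happel--Reiten--Smal\o{} tilts of Grothendieck categories \cite{PS}, for homotopically smashing $t$-structures in the presence of a suitable model \cite{SSV}, and for compactly generated $t$-structures \cite{Bo,SS}. Two general results are known. Saor\'{\i}n and \v S\v tov\'{\i}\v cek \cite[Theorems 1.3 and 8.4]{SS} proved that an AB5 heart with an injective cogenerator is a Grothendieck category, provided that the cohomological functor preserves coproducts and the ambient category is \emph{standard} well generated. The latter means that it is the quotient of a compactly generated category by the localizing subcategory generated by a set. Later Saor\'{\i}n \cite{Sa} proved that, in a well generated category, the heart of any $t$-structure generated by a set has a generator.

We begin in Section~\ref{sec:positive} by removing standardness and the injective cogenerator from the first result. This is a short consequence of a theorem of Krause. An example then shows that Brown representability, under which conditions (1)--(3) below are equivalent by \cite{SS}, cannot replace well generation.

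\begin{thm}\label{thm:A}
Let $\D$ be a well generated triangulated category and let $\mathbf t=(\U,\V)$ be a $t$-structure with heart $\Hc$. The following assertions are equivalent:
\begin{enumerate}
\item Some pure-injective $Q\in\V$ satisfies $\Hom(\V[-1],Q)=0$ and $\Hom(M,Q)\ne0$ for all $0\neq M\in\Hc$.
\item For some pure-injective $Q\in\V$, every $V\in\V$ fits in a triangle $V\to Q'\to V'\to V[1]$ with $Q'\in\Prod(Q)$ and $V'\in\V$.
\item $\Hc$ is AB5 with an injective cogenerator, and $\Ht$ preserves coproducts.
\item $\Hc$ is a Grothendieck category, and $\Ht$ preserves coproducts.
\item $\Hc$ is AB5, and $\Ht$ preserves coproducts.
\end{enumerate}
On the other hand, there is a perfectly generated triangulated category with a $t$-structure which satisfies \emph{(1)--(3)} but not \emph{(4)}.
\end{thm}

One would like to drop the condition on $\Ht$ as well, and to say that every AB5 heart is a Grothendieck category. Our main theorem shows that this depends on set theory, already for derived categories of rings. Consider the following hypothesis.
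\begin{itemize}
\item[(M)] There are infinitely many measurable cardinals, the universe has a definable well-ordering, and $2^\nu=\nu^+$ and $\square_\nu$ hold for all sufficiently large regular cardinals $\nu$.
\end{itemize}
It is consistent as soon as the existence of infinitely many measurable cardinals is, and in particular if Vop\v enka's principle is (see \S\ref{ss:sets}).

\begin{thm}\label{thm:B}
\begin{enumerate}
\item Assume Vop\v enka's principle. In the homotopy category of a stable combinatorial model category, for instance in the derived category of a ring, every AB5 heart is a Grothendieck category.
\item Assume \emph{(M)}. There are a ring $R$ and a $t$-structure in $\D(R)$ whose heart is AB5 and has a proper class of pairwise non-isomorphic simple objects. In particular, the heart has no generator.
\end{enumerate}
\end{thm}

Part (1) follows at once from \cite{CGR} and \cite{Sa}. The work lies in part (2), which occupies Sections~\ref{sec:modules}--\ref{sec:heart}. The difficulty is that a proper class of objects need not generate a $t$-structure. In Section~\ref{sec:modules} we construct a localization $\D_0$ of a derived category $\D(R)$ from vector spaces equipped with limits along ultrafilters. In Section~\ref{sec:complexes} we find non-zero objects of $\D_0$ which are left orthogonal to all objects of a given size. A sufficiently sparse class of such objects does generate a $t$-structure. We control the morphisms between them in Section~\ref{sec:rigid} and compute the heart in Section~\ref{sec:heart}.

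The construction also bears on the problem, left open in \cite{N}, whether the dual of a well generated category satisfies Brown representability. See \cite{Mo} for positive results, and \cite{CN,MS} for failures of representability outside the well generated setting. To our knowledge, the following is the first counterexample, even a consistent one.

\begin{thm}\label{thm:C}
Assume \emph{(M)}. There is a standard well generated triangulated category $\D_0$ which has no cogenerating set and such that $\D_0^{\mathrm{op}}$ does not satisfy Brown representability.
\end{thm}

Several ingredients are borrowed. Guessing ladder systems on non-reflecting stationary sets are the classical source of almost free groups with trivial dual \cite{EM}, and Shelah used products of combinatorial systems for a similar purpose in \cite{Sh07}. Limit operations in additive monads appear in \cite{PoSt}. The embedding in \S\ref{ss:ring} follows the method of \cite{Po}.

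Three questions are not settled here. We do not know whether measurable cardinals are needed in Theorems~\ref{thm:B}(2) and~\ref{thm:C}. We do not know whether Theorem~\ref{thm:B}(1) holds for well generated categories without a model. Finally, the $t$-structure in Theorem~\ref{thm:B}(2) is degenerate and its heart has no cogenerator, and we do not know whether either feature can be avoided.

\section{Preliminaries}

We work in ZFC, and classes are definable with parameters. We follow \cite{SS} for triangulated categories and \cite{Je} for set theory.

\subsection{$t$-structures}\label{ss:t}
A $t$-structure $\mathbf t=(\U,\V)$ is normalized so that $\Hom(\U,\V[-1])=0$. Its heart is $\Hc=\U\cap\V$, and $\Ht$ is the associated cohomological functor. A set $\Sc$ of objects is \emph{perfect} if the morphisms annihilated by all $\Hom(S,?)$, $S\in\Sc$, are closed under coproducts. A category with coproducts and a perfect set of generators is \emph{perfectly generated}. Such a category satisfies Brown representability \cite{K02}, and every well generated category is of this kind. We use the following facts.

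\begin{enumerate}
\item[(T1)] Let $\Sc$ be a set of objects in a well generated category. The closure of $\Sc$ under coproducts, extensions, summands and $[1]$ is an aisle \cite{AJS,N21}. The co-aisle consists of the $X$ with $\Hom(S[n],X)=0$ for all $S\in\Sc$ and $n>0$. The heart has a set of generators \cite[Corollary B]{Sa}.
\item[(T2)] Let $\D$ be $\alpha$-well generated, and let $H$ be a coproduct-preserving cohomological functor from $\D$ to a cocomplete abelian category with exact $\alpha$-filtered colimits. Then $H(X)$ is the colimit of the objects $H(C)$ over all morphisms $C\to X$ with $C$ $\alpha$-compact \cite[Theorem 6.9.1]{K10}.
\item[(T3)] The homotopy category of a stable combinatorial model category is well generated. Under Vop\v enka's principle, each of its subcategories closed under coproducts, cones and extensions is generated under these operations by one object \cite{CGR}.
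\item[(T4)] An aisle in $\D(R)$ is closed under direct limits of complexes. Indeed, the bar construction presents the direct limit as a Milnor colimit of finite extensions of coproducts of non-negative shifts of the given complexes.
\end{enumerate}

\subsection{Ladder systems}\label{ss:sets}
Suppose that $\rho$ is the supremum of an increasing $\omega$-sequence of measurable cardinals, and let $A$ be a set of ordinals coding $V_\rho$. These cardinals stay measurable in $L[A]$, which has a definable well-ordering. By the relativized form of Jensen's theorems, $2^\nu=\nu^+$ and $\square_\nu$ hold in $L[A]$ for all $\nu\geq\sup A$ (see \cite{Jen,De}). So $L[A]$ satisfies (M).

\begin{defn}
Let $\kappa<\lambda$ be uncountable regular cardinals. A \emph{$(\kappa,\lambda)$-ladder system} consists of a set $E\subseteq\lambda$ of ordinals of cofinality $\kappa$ and, for each $\delta\in E$, a strictly increasing cofinal map $\eta_\delta\colon\kappa\to\delta$ and a \emph{target} $t(\delta)\in\delta\cup\{*\}$, such that:
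\begin{enumerate}
\item[(L1)] every limit ordinal $\gamma<\lambda$ has a closed unbounded subset disjoint from $E$;
\item[(L2)] for every unbounded $A\subseteq\lambda$ and every $t\in\lambda\cup\{*\}$, there is $\delta\in E$ such that $t(\delta)=t$ and $\eta_\delta$ takes values in $A$.
\end{enumerate}
A set $F\subseteq\lambda$ is \emph{thin} if, for each $\delta\in E$, we have $\eta_\delta(i)\notin F$ for all large $i$.
\end{defn}

Such a system exists if $\lambda=\nu^+$, where $\nu>\kappa$ is regular, $2^\nu=\nu^+$ and $\square_\nu$ holds. Indeed, $\square_\nu$ gives a stationary set of ordinals of cofinality $\kappa$ which satisfies (L1). Split it into stationary sets $E_t$, for $t\in\lambda\cup\{*\}$, and discard from $E_t$ the ordinals $\le t$ when $t\neq*$. By \cite{Sh10}, each $E_t$ carries a $\diamondsuit$-sequence $(A_\delta)$. For $\delta\in E_t$, put $t(\delta)=t$ and choose $\eta_\delta$ inside $A_\delta$ whenever $A_\delta$ is cofinal in $\delta$.

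For any family $(z_\xi)$ in an abelian group we put $z_*=0$. The next lemma is a form of the usual freeness argument \cite{EM}.

\begin{lem}\label{lem:solve}
Fix a $(\kappa,\lambda)$-ladder system. Let $u\colon Z\to Z'$ and $\ell\colon Z^\kappa\to Z'$ be homomorphisms of abelian groups, where $\ell$ is surjective and vanishes on eventually zero sequences. Let $b_\delta\in Z'$ for $\delta\in E$, and let $\gamma<\lambda$. Then the equations
\[ \ell\big(z_{\eta_\delta(i)}\big)_{i<\kappa}-u(z_{t(\delta)})=b_\delta\qquad(\delta\in E,\ \delta\le\gamma) \]
have a solution $(z_\xi)_{\xi\le\gamma}$ in $Z$ with arbitrarily prescribed values on any thin set.
\end{lem}

\begin{proof}
We show by induction on $\gamma$ that, for $\beta<\gamma$, a solution on $[0,\beta]$ extends to $[0,\gamma]$ with prescribed values on a thin set $F\subseteq(\beta,\gamma]$. The successor case is clear. For limit $\gamma$, use (L1) to choose a continuous increasing cofinal sequence $(\gamma_\zeta)_{\zeta<\cf\gamma}$ with $\gamma_0=\beta$ and $\gamma_\zeta\notin E$ for $\zeta>0$. Extend successively over the intervals $(\gamma_\zeta,\gamma_{\zeta+1}]$. No equation arises at $\gamma_\zeta$ for limit $\zeta$, so any value can be assigned there. This suffices if $\gamma\notin E$.

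If $\gamma\in E$, take $\gamma_1$ above $t(\gamma)$ (if $t(\gamma)\ne*$) and above all $\eta_\gamma(i)$ which lie in $F$. After the first step, choose $w\in Z^\kappa$ with $\ell(w)=u(z_{t(\gamma)})+b_\gamma$. Prescribe in addition $z_{\eta_\gamma(i)}=w_i$ whenever $\eta_\gamma(i)>\gamma_1$. Each interval contains fewer than $\kappa$ of these points, so the prescribed set in it is still thin.
\end{proof}

\section{Well generated and perfectly generated categories}\label{sec:positive}

The following example is an additive instance of Artin glueing \cite{Wr}, along a functor which is not accessible.

\begin{prop}\label{prop:glue}
Let $k$ be a field and let $\A$ be the category of triples $(V,W,\varphi)$, where $\varphi\colon W\to V^{**}$ is a map of vector spaces. Then $\A$ is AB5 with an injective cogenerator and has no generator, and $\D(\A)$ is perfectly generated.
\end{prop}

\begin{proof}
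Kernels and colimits are computed componentwise, so $\A$ is AB5. The exact functors sending a triple to $V$ and to $W$ have right adjoints $I(V)=(V,V^{**},1)$ and $J(W)=(0,W,0)$. Hence $I(k)\oplus J(k)$ is an injective cogenerator.

Let $G=(V_0,W_0,\varphi_0)$, let $\nu\geq\dim V_0$ be infinite and let $V=k^{(\nu^+)}$. The second component of a morphism $G\to I(V)$ lands in $(k^{(N)})^{**}$ for some $N\subseteq\nu^+$ with $|N|\le\nu$. The union of these subspaces is not $V^{**}$. Indeed, it misses every non-zero form on $k^{\nu^+}$ which kills all functions with support of size at most $\nu$. So $G$ is not a generator.

For a complex $X=(V,W,\varphi)$ there are exact sequences
\[ 0\to X\to I(V)\oplus J(W)\to J(V^{**})\to0,\qquad 0\to(V,0,0)\to X\xrightarrow{\pi}J(W)\to0. \]
The first provides K-injective resolutions, so $\D(\A)$ is locally small. Its coproducts are computed termwise. The second shows that the set $\Sc$ of shifts of $P=(k,0,0)$ and $T=J(k)$ generates $\D(\A)$. We have $\Hom(P[n],X)=H^{-n}(V)$ and $\Hom(T[n],J(W))=H^{-n}(W)$. In particular, $P$ is compact.

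Let $g_i\colon X_i\to Y_i$ be annihilated by $\Hom(S,?)$ for all $S\in\Sc$. As $(V_i,0,0)$ is a coproduct of shifts of $P$, each $g_i$ factors through $\pi_i$. Given $h\colon T[n]\to\coprod X_i$, the map $(\coprod\pi_i)h\in\bigoplus H^{-n}(W_i)$ is a finite sum of maps $\pi_ip_ih$, where the $p_i$ are the projections. So $(\coprod g_i)h$ is a finite sum of maps $g_ip_ih=0$. Thus $\Sc$ is perfect.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Under Brown representability, (1)--(3) are equivalent by \cite[Theorem 8.4]{SS}. The implications $(4)\Rightarrow(3)\Rightarrow(5)$ are clear. Assume (5), and let $\D$ be $\alpha$-well generated. By (T2), every $M=\Ht(M)$ in $\Hc$ is a colimit of objects $\Ht(C)$ with $C$ $\alpha$-compact. These objects form a set up to isomorphism, which proves (4). For the last statement, take the standard $t$-structure in the category $\D(\A)$ of Proposition~\ref{prop:glue}.
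\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(1)]
The aisle is generated by one object by (T3), so the heart has a set of generators by (T1).
\end{proof}

\section{Modules with limits along ultrafilters}\label{sec:modules}

From now on we assume (M). Fix measurable cardinals $\kappa_0<\kappa_1<\cdots$ with supremum $\rho$, and a non-principal $\kappa_n$-complete ultrafilter $\fu_n$ on each $\kappa_n$. A set is called \emph{small} if it has at most $\rho$ elements. We put $k=\mathbb F_2$, so signs can be ignored.

\subsection{The abelian category $\B$}
An ultrafilter $\fv$ on a set $I$ defines a linear form $\lim_\fv$ on $k^I$, and distinct ultrafilters give linearly independent forms. For $j<\omega$, let $\T_j(I)$ be the span of the forms for which $\fv$ is $\kappa_j$-complete and contains a small set. We identify $i\in I$ with its principal ultrafilter.

The functor $\T_j$ is a submonad of $I\mapsto\Hom_k(k^I,k)$. Indeed, in a family of elements of $\T_j(J)$ the number of ultrafilters is $\fv$-almost everywhere constant, and a $\fv$-limit of ultrafilters of the above kind is again of that kind. We call the algebras over $\T_j$ \emph{$j$-modules} and their morphisms \emph{$j$-linear}. As $\T_j(I\sqcup J)=\T_j(I)\oplus\T_j(J)$, they form a cocomplete abelian category with an exact forgetful functor to vector spaces.

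Thus a $j$-module $N$ has linear operations $\lim_\fv\colon N^I\to N$. They fix constant families and depend only on the $\fv$-germ of the argument. We write $\ell_n=\lim_{\fu_n}$, which is defined on $j$-modules for $j\le n$. Every $j$-module is a $(j+1)$-module. The field $k$ is a $j$-module, and the $j$-linear maps to $k$ separate the elements of any free $j$-module $\T_j(I)$.

\begin{lem}\label{lem:ultra}
\begin{enumerate}
\item If $\fv$ contains a set of cardinality $<\kappa$ and $\fw$ is $\kappa$-complete, then $\lim_\fv$ and $\lim_\fw$ commute wherever both are defined.
\item Let $\gamma$ be a regular cardinal with $\gamma<\kappa_j$ or $\gamma>\rho$. Then $\T_j$ preserves direct limits indexed by $\gamma$. Hence such direct limits of $j$-modules are computed on underlying vector spaces.
\item $\bigcap_j\T_j(I)=k^{(I)}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume that $\fv$ is an ultrafilter on a set $I$ with $|I|<\kappa$. Let $\fw$ be on $J$ and let $A\subseteq I\times J$. For $\fw$-almost all $b$, the section $\{a\mid(a,b)\in A\}$ equals $\{a\mid\{b'\mid(a,b')\in A\}\in\fw\}$. So the two iterated ultrafilters on $I\times J$ coincide.

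(2) Every function $I\to\gamma$ is bounded on a member of any given ultrafilter in $\T_j(I)$. Apply this to the stage at which an element of the direct limit appears, and to the stage at which an element becomes equal to a chosen representative of its class.

(3) An ultrafilter which is $\kappa_j$-complete for all $j$ is closed under intersections of $\rho$ sets. If it contains a small set, it is principal.
\end{proof}

Let $\B$ be the abelian category of sequences $X=(X_0\leftarrow X_1\leftarrow\cdots)$ in which $X_j$ is a $j$-module and the \emph{transition map} $X_{j+1}\to X_j$ is $(j+1)$-linear. For a $j$-module $N$, let $N\langle j\rangle$ have $N$ in the places $\geq j$, with identity transition maps, and $0$ in the other places. Then $N\mapsto N\langle j\rangle$ is right adjoint to $X\mapsto X_j$.

Let $G$ be a set of \emph{generators}, each with a \emph{sort} $s(g)<\omega$. Define $P(G)\in\B$ by $P(G)_j=\T_j(\{g\mid s(g)\geq j\})$. Then
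\[ \Hom_\B(P(G),X)=\prod_{g\in G}X_{s(g)}. \]
So the objects $P(G)$, which we call \emph{free}, are projective, and their coproducts are given by disjoint unions of generators. They generate $\B$, and $\B$ is cocomplete.

A \emph{free complex} is a complex of free objects in degrees $\le0$, with specified generators. Its \emph{subcomplexes} will always be spanned by sets of generators, and unions of subcomplexes refer to these sets. It is \emph{small} if its set of generators is small. We put
\[ \Gamma(Y)=\varprojlim_j H^0(Y)_j. \]

\subsection{Embedding into the derived category of a ring}\label{ss:ring}
Let $P$ be the free object with $\rho$ generators of each sort, so that $P^{(\rho)}\cong P$. Put $R=\End(P)$, and let $\Psi=\Hom_\B(P,?)$, an exact faithful functor to right $R$-modules. Let $K$ be the cone of the canonical map of free modules $R^{(\rho)}\to\Psi(P^{(\rho)})\cong R$. Let $\Lc\subseteq\D(R)$ be the localizing subcategory generated by $K$, and put
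\[ \D_0=\Lc^\perp\simeq\D(R)/\Lc. \]
This category is standard well generated. A complex $X$ lies in $\D_0$ if and only if each $\Hom_R(?,H^i(X))$ inverts the map which defines $K$. So $\D_0$ is closed under the standard truncations.

\begin{lem}\label{lem:embed}
\begin{enumerate}
\item $\Psi X\in\D_0$ for every complex $X$ in $\B$.
\item Let a free complex $Y$ be the coproduct of a family $(Y_i)$, or the union of a chain $(Y_i)$ of subcomplexes. Then the canonical map from the coproduct, respectively the direct limit, of the $\Psi Y_i$ to $\Psi Y$ has cone in $\Lc$.
\item $\Psi$ embeds the homotopy category of bounded above complexes of free objects fully faithfully in $\D_0$. Every $X\in\D_0$ with $H^{>0}(X)=0$ is isomorphic to the image of a free complex.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $X\in\B$ we have
\[ \Hom_R(\Psi(P^{(\rho)}),\Psi X)=\Hom_\B(P^{(\rho)},X)=\Hom_R(R^{(\rho)},\Psi X). \]

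(2) The map $R^{(I)}\to\Psi(P^{(I)})$ is the direct limit of the analogous maps for the small subsets of $I$. Each of these is a summand of the map which defines $K$. So its cone is in $\Lc$ by (T4). Every free object is a summand of some $P^{(I)}$, and the assertion about coproducts of free objects follows. For a chain of sets $G_i$ with union $G$, compare both $\varinjlim\Psi P(G_i)$ and $\Psi P(G)$ with $\bigoplus_{g\in G}\Psi P(\{g\})$ and use (T4). For complexes, the canonical map is injective, and its cokernel is a bounded above complex with terms in $\Lc$. This cokernel is the direct limit of its stupid truncations, so it lies in $\Lc$.

(3) The map from homotopy classes $Y\to X$ to $\Hom_{\D(R)}(\Psi Y,\Psi X)$ is bijective when $Y$ is a shift of $P$. By (1) and (2), it is bijective for shifts of free objects, then for bounded $Y$, and then for bounded above $Y$, which is a Milnor colimit of its stupid truncations. For the last claim, take a free resolution $F$ of $X$ in degrees $\le0$. Replace each $R^{(I)}$ by $P^{(I)}$ to get a free complex $Y$. As in (2), the map $F\to\Psi Y$ has cone in $\Lc$. Both ends are in $\D_0$, so it is an isomorphism.
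\end{proof}

From now on we omit $\Psi$ from the notation. By (2), coproducts of free complexes are coproducts in $\D_0$.

\subsection{Split complexes}
We write $\Hom^\bullet$ for complexes of morphisms in $\B$.

\begin{defn}
An object $X\in\B$ is \emph{admissible} if there is $j$ such that $X_s=0$ for $s<j$, the transition maps $X_{s+1}\to X_s$ are bijective for $s>j$, and the composition $X_{j+1}^{\kappa_j}\to X_j^{\kappa_j}\xrightarrow{\ell_j}X_j$ is surjective.

A free complex $Y$ is \emph{split} if $H^i\Hom^\bullet(Y,X)=0$ for all $i>0$ and all admissible $X$. It is \emph{locally split} if every small set of generators lies in a small split subcomplex.
\end{defn}

Every $N\langle j\rangle$ is admissible. Part (1) below is a version of Eklof's lemma.

\begin{lem}\label{lem:split}
Let $Y$ be a free complex.
\begin{enumerate}
\item If $Y$ is the union of a continuous well-ordered chain of subcomplexes, starting at $0$ and with split factors, then $Y$ is split.
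\item If $Y$ is split, the morphisms $H^0(Y)\to k\langle j\rangle$ separate the elements of $H^0(Y)_j$.
\item If $Y$ is split or locally split, then $H^i(Y)=0$ for $i<0$, and the transition maps of $H^0(Y)$ are injective.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Given a cocycle $g$ of positive degree, construct $h$ with $dh=g$ along the chain. At a successor step, extend $h$ arbitrarily. Then $g-dh$ is a cocycle on the factor, hence a coboundary, and $h$ can be corrected without changing its earlier values.

(2) and (3). Each element of $Y^i_j$ is supported on a small set of generators, so we may assume that $Y$ is split. Let $i<0$ and $N=Y^i_j/d(Y^{i-1}_j)$. The projection $Y^i_j\to N$ defines a cocycle in $\Hom^{-i}(Y,N\langle j\rangle)$, so it factors through $d\colon Y^i_j\to Y^{i+1}_j$. This gives $H^i(Y)_j=0$. For $i=-1$ it also gives a $j$-linear retraction of $Y_j^0$ onto the boundaries. Hence $H^0(Y)_j$ is a summand of a free $j$-module, which proves (2).

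By Lemma~\ref{lem:ultra}(1), the map $\ell_j\colon k^{\kappa_j}\to k$ is $(j+1)$-linear. It therefore defines an epimorphism $X=k^{\kappa_j}\langle j\rangle\to k\langle j+1\rangle$. The kernel has $k^{\kappa_j}$ in place $j$ and $\ker\ell_j$ in the later places. It is admissible, because every $v\in k^{\kappa_j}$ is the $\fu_j$-limit of its truncations $v\cdot1_{[0,i]}\in\ker\ell_j$. Hence every morphism $H^0(Y)\to k\langle j+1\rangle$ lifts to $X$. Since $X_{j+1}\to X_j$ is the identity, all such morphisms vanish on the kernel of $H^0(Y)_{j+1}\to H^0(Y)_j$. That kernel is zero by (2).
\end{proof}

\section{Complexes associated with ladder systems}\label{sec:complexes}

A \emph{ladder sequence} $\Lambda$ consists of a $(\kappa_n,\lambda_n)$-ladder system on a set $E_n$ for each $n<\omega$, where $\rho<\lambda_0$ and $2^{\lambda_n}<\lambda_{n+1}$. By (M) and \S\ref{ss:sets}, there are ladder sequences with $\lambda_0$ arbitrarily large. We fix one in this section, and write $\eta_\delta$ and $t(\delta)$ for the data of each of its systems.

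\subsection{The construction}
We define bounded free complexes $S_n$ with the following properties.
\begin{enumerate}
\item[(a)] The generators of degree $0$ are the elements of $M_n=\lambda_0\times\dots\times\lambda_{n-1}$, and they have sort $n$. All other generators have sort $<n$.
\item[(b)] The differential of each generator is a sum of ultrafilters which contain sets of cardinality $<\kappa_n$.
\end{enumerate}
The complex $S_0$ has one generator. Given $S_n$, write $(g,i)$ for the generators of a coproduct $S_n^{(I)}$. By (a), the formula $g\mapsto\ell_n(g,i)_{i<\kappa_n}$ defines a graded map $\Delta\colon S_n\to S_n^{(\kappa_n)}$. It is a chain map by (b) and Lemma~\ref{lem:ultra}(1), and its composition with the codiagonal is the identity. So we have a chain map
\[ \partial\colon S_n^{(E_n)}\to S_n^{(\lambda_n)},\qquad(g,\delta)\mapsto\ell_n\big(g,\eta_\delta(i)\big)_{i<\kappa_n}+(g,t(\delta)), \]
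where $(g,*)=0$. Let $S_{n+1}$ be the cone of $\partial$, with the sort of its generators of degree $0$ raised from $n$ to $n+1$. It satisfies (a) and (b), and it receives a chain map from the cone of $\partial$. Define $\sigma\colon S_n\to S_{n+1}$ by $g\mapsto(g,0)$. Finally, let $T=T(\Lambda)$ be the cone of $1+\sigma\colon\coprod S_n\to\coprod S_n$. This is a free complex.

A \emph{closed family} $c=(C_n,D_n)_{n<\omega}$ consists of sets $0\in C_n\subseteq\lambda_n$ and $D_n\subseteq E_n$ such that, for $\delta\in D_n$, the values of $\eta_\delta$ lie in $C_n$ and $t(\delta)\in C_n\cup\{*\}$. Using only these indices gives subcomplexes $S_n(c)\subseteq S_n$ and $T(c)\subseteq T$. We call $c$ \emph{bounded} if $C_n$ and $D_n$ are bounded in $\lambda_n$ for all $n$, and \emph{small} if they are all small. Small families are bounded, and each small set of generators lies in $T(c)$ for some small $c$. We obtain $c|n$ from $c$ by replacing $(C_m,D_m)$ with $(\{0\},\emptyset)$ for $m\geq n$. We write $T|n$ for $T(c|n)$ when $c$ is the full family $(\lambda_m,E_m)_m$.

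Let $M(c)$ be the set of $x\in\prod C_n$ with $x_n=0$ for almost all $n$, and write $M=\bigcup M_n$ in the case of the full family. Let $x[m{:}\xi]$ be $x$ with its $m$-th coordinate replaced by $\xi$, and put $x[m{:}*]=0$. By Lemma~\ref{lem:ultra}(2), $H^0(T(c))_j=\varinjlim_nH^0(S_n(c))_j$. This is the $j$-module with generators $M(c)$ and relations
\begin{equation}\label{eq:rel}
\ell_m\big(x[m{:}\eta_\delta(i)]\big)_{i<\kappa_m}=x[m{:}t(\delta)]\qquad(m\geq j,\ \delta\in D_m,\ x\in M(c)).
\end{equation}
The transition maps fix the generators, so each $x\in M(c)$ defines an element of $\Gamma(T(c))$.

\subsection{Local and global properties}

\begin{prop}\label{prop:local}
If $c$ is bounded, then $T(c)$ and $T(c)/T(c|n)$ are split. Consequently $T$ and $T/(T|n)$ are locally split, and $\Gamma(T)=k^{(M)}$.
\end{prop}

\begin{proof}
Let $X$ be admissible, with $j$ as in the definition. We claim that, for $m>j$, the complex $\Hom^\bullet(S_m(c),X)$ has cohomology only in degree $0$, say $Z_m$, and that $Z_{m+1}\to Z_m$ is surjective.

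Generators of sort $<j$ contribute nothing. So $\Hom^\bullet(S_{j+1}(c),X)$ is a product, over $C_0\times\dots\times C_{j-1}$, of copies of the two-term complex
\[ X_{j+1}^{C_j}\to X_j^{D_j},\qquad(z_\xi)\mapsto\big(\ell_j(z_{\eta_\delta(i)})_i+z_{t(\delta)}\big)_\delta . \]
By Lemma~\ref{lem:solve}, this map is surjective, even if $z_0$ is prescribed. For $m>j$, raising sorts from $m$ to $m+1$ does not change $\Hom^\bullet(?,X)$. By induction, the cohomology of $\Hom^\bullet(S_{m+1}(c),X)$ is then the kernel and cokernel of the analogous map $Z_m^{C_m}\to Z_m^{D_m}$. Here $\ell_m$ acts on cocycles through their values on generators. Lemma~\ref{lem:solve} applies again and proves the claim.

By the Milnor sequence, $\Hom^\bullet(T(c),X)$ has cohomology $\varprojlim Z_m$, in degree $0$ only. So $T(c)$ is split, and so is $T(c|n)$. The group $H^0\Hom^\bullet(T(c|n),X)$ is $Z_n$ if $n>j$, and it is $X_{j+1}^{C_0\times\dots\times C_{n-1}}$ if $n\le j$. In the second case, an element can be extended by zero to $C_0\times\dots\times C_{j-1}$ and then, as above, to an element of $Z_{j+1}$. In both cases the restriction from $\varprojlim Z_m$ is therefore surjective. So $T(c)/T(c|n)$ is split.

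By Lemma~\ref{lem:split}(3), $H^0(T|n)$ is a subobject of $H^0(T)$, and the quotient has injective transition maps. If $a\in\Gamma(T)$, then $a_0\in H^0(T|n)_0$ for some $n$, and hence $a\in\Gamma(T|n)$. For $j\geq n$ we have $H^0(T|n)_j=\T_j(M_n)$ by \eqref{eq:rel}. So $\Gamma(T|n)=k^{(M_n)}$ by Lemma~\ref{lem:ultra}(3).
\end{proof}

In particular, $H^0(T)_j\ne0$ for every $j$. The bounded parts of $T$ have many morphisms to $k\langle0\rangle$, but $T$ itself behaves in the opposite way.

\begin{prop}\label{prop:orth}
Let $X\in\D_0$, and suppose that $|H^i(X)|\le\nu<\lambda_0$ for all $i$. Then $\Hom(T,X[i])=0$ for all $i\in\mathbb Z$.
\end{prop}

\begin{proof}
Fix $i$ and put $Z_n=\Hom(S_n,X[i])$. The morphisms from a free object on one generator to a shift of $X$ form a summand of a cohomology group of $X$. So $|Z_0|<\lambda_0$. For $n>0$, the bounded complex $S_n$ has at most $\lambda_{n-1}$ generators, so $|Z_n|\le2^{\lambda_{n-1}}<\lambda_n$.

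The map $\Delta$ induces $\ell\colon Z_n^{\kappa_n}\to Z_n$, which sends a constant sequence to its value. An element of $Z_{n+1}$ restricts to a family $(a_\xi)_{\xi<\lambda_n}$ in $Z_n$ such that $\ell(a_{\eta_\delta(\zeta)})_{\zeta<\kappa_n}=a_{t(\delta)}$ for all $\delta\in E_n$. The family has a constant value $a$ on an unbounded set. By (L2), $a_t=a$ for all $t\in\lambda_n\cup\{*\}$. So the family is zero, and in particular $a_0=0$. Thus $\sigma$ induces the zero map $Z_{n+1}\to Z_n$, for all $n$ and $i$. Hence $\Hom(1+\sigma,X[i])$ is the identity for all $i$, and the result follows.
\end{proof}

\section{Rigidity}\label{sec:rigid}

Let $(\Lambda_\alpha)$ be a family of ladder sequences indexed by the ordinals. We assume that it is \emph{separated}: for $\alpha<\beta$, the cardinal $\lambda_0$ of $\Lambda_\beta$ exceeds the supremum of the cardinals $\lambda_n$ of $\Lambda_\alpha$. Put $T_\alpha=T(\Lambda_\alpha)$.

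Consider the $n$-th system of some $\Lambda_\alpha$, on $\lambda=\lambda_n$. A \emph{solution} of it in an $n$-module is a family $(a_\xi)_{\xi<\lambda}$ with $\ell_n(a_{\eta_\delta(i)})_i=a_{t(\delta)}$ for all $\delta\in E_n$. As in the last proof, a solution which is constant on an unbounded set is zero. If $Y$ is locally split, we view $\Gamma(Y)$ as a subspace of $H^0(Y)_n$, and a \emph{solution in $Y$} is a solution in $H^0(Y)_n$ with members in $\Gamma(Y)$.

For such $Y$, morphisms $f\colon T_\alpha\to Y$ in $\D_0$ are the same as morphisms $H^0(T_\alpha)\to H^0(Y)$ in $\B$. They are determined by the elements $f(x)\in\Gamma(Y)$, $x\in M$. By \eqref{eq:rel}, each family $(f(x[n{:}\xi]))_\xi$ is a solution in $Y$.

\subsection{Morphisms between the complexes $T_\alpha$}

\begin{lem}\label{lem:solutions}
Let $(a_\xi)$ be a solution in $T_\beta$ of the $n$-th system of $\Lambda_\alpha$. If $\beta\neq\alpha$, it is zero. If $\beta=\alpha$, there is a finite set $V\subseteq M$ such that $a_\xi=\sum_{x\in V}x[n{:}\xi]$ for all $\xi$. In particular, if one member of the solution vanishes, then all do.
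\end{lem}

\begin{proof}
If $\beta<\alpha$, then $|\Gamma(T_\beta)|<\lambda$, so the solution is constant on an unbounded set.

Let $\beta\geq\alpha$. The $a_\xi$ and the equations between them involve at most $\lambda$ generators and relations of $H^0(T_\beta)_n$. So $(a_\xi)$ is a solution in $H^0(T_\beta(c))_n$ for a closed family $c$ whose sets have cardinality at most $\lambda$. If $\beta>\alpha$, then $c$ is bounded. As all solutions in $k$ vanish, Proposition~\ref{prop:local} and Lemma~\ref{lem:split}(2) give $a_\xi=0$.

Suppose that $\beta=\alpha$. Let $N$ be the $n$-module with generators $e_\xi$, $\xi<\lambda$, and relations $\ell_n(e_{\eta_\delta(i)})_i=e_{t(\delta)}$. Any equation in $N$ follows from the relations with $\delta\le\gamma$, for some $\gamma<\lambda$. Since finite sets are thin, Lemma~\ref{lem:solve} shows that $k^{(\lambda)}$ embeds in $N$.

\emph{Claim. Every solution $(b_\xi)$ in $N$ with $b_\xi\in k^{(\lambda)}$ has the form $b_\xi=\varepsilon e_\xi$, for a fixed $\varepsilon\in k$.}

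Identify elements of $k^{(\lambda)}$ with finite subsets of $\lambda$. By the $\Delta$-system lemma and further thinning, there are an unbounded set $A$, a finite set $r$ and $\varepsilon\in k$ such that
\[ b_\xi=r+\varepsilon e_\xi+b'_\xi\qquad(\xi\in A), \]
with the following properties. The set $b'_\xi$ is disjoint from $r\cup\{\xi\}$. For $\xi<\xi'$ in $A$, the set $b'_\xi\cup\{\xi\}$ lies entirely below $b'_{\xi'}\cup\{\xi'\}$. The sets $b'_\xi$ are either all empty or all non-empty.

Assume that they are non-empty. Choose $\delta\in E_n$ with $\eta_\delta$ in $A$ and $t(\delta)=*$. The set $\bigcup_ib'_{\eta_\delta(i)}$ has order type $\kappa_n$ and supremum $\delta$, and it contains no value of $\eta_\delta$. So its union with $r$ is thin. Take $\gamma\geq\delta$ so large that the equation $\ell_n(b_{\eta_\delta(i)})_i=0$ involves only indices $\le\gamma$ and follows from the relations up to $\gamma$. By Lemma~\ref{lem:solve}, there is a $k$-valued function $\varphi$ on $[0,\gamma]$ which satisfies those relations, with $\varphi(r)=0$ and $\varphi(b'_{\eta_\delta(i)})=1$ for all $i$. Applying $\varphi$ to the equation gives $1=0$.

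So $b_\xi=r+\varepsilon e_\xi$ on $A$. By (L2), $b_t=r+\varepsilon e_t$ for all $t\in\lambda\cup\{*\}$. Taking $t=*$ gives $r=0$, which proves the claim.

Now choose functions $\varphi_m\colon C_m\to k$ for $m\ne n$, with $\varphi_m(0)=1$ for almost all $m$. For $m>n$ we require that $\varphi_m$ satisfies the relations indexed by $D_m$. Put $\varphi(x)=\prod_{m\neq n}\varphi_m(x_m)$. By \eqref{eq:rel}, the assignment $x\mapsto\varphi(x)e_{x_n}$ defines an $n$-linear map $H^0(T_\alpha(c))_n\to N$. Write $a_\xi=\sum_\zeta v_{\xi\zeta}\otimes e_\zeta$, where $v_{\xi\zeta}$ is a finite sum of sequences with the $n$-th coordinate omitted. By the claim, $\varphi(v_{\xi\zeta})=0$ for $\zeta\ne\xi$, and $\varphi(v_{\xi\xi})$ does not depend on $\xi$.

For $m>n$, the sets $C_m$ and $D_m$ are bounded in $\lambda_m$. So, by Lemma~\ref{lem:solve}, every $\varphi_m$ can be prescribed on a finite set. The functions $\varphi$ therefore separate finite sums of sequences. Hence $v_{\xi\zeta}=0$ for $\zeta\ne\xi$, and $v_{\xi\xi}$ does not depend on $\xi$.
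\end{proof}

\begin{cor}\label{cor:schur}
$\Hom(T_\alpha,T_\beta)=0$ for $\alpha\ne\beta$, and $\End(T_\alpha)=k$.
\end{cor}

\begin{proof}
The first statement is immediate. Let $f\in\End(T_\alpha)$ and $x\in M$. For each $n$, the lemma shows that every sequence occurring in $f(x)$ has $n$-th coordinate $x_n$. So $f(x)=\varepsilon_xx$ with $\varepsilon_x\in k$. By the lemma again, $\varepsilon_x$ is unchanged when one coordinate of $x$ changes. So it is constant.
\end{proof}

\subsection{Filtered complexes}
A free complex $Y$ is \emph{filtered} if it has a continuous chain of subcomplexes $(Y_\beta)_{\beta\le\tau}$, with $Y_0=0$ and $Y_\tau=Y$, in which each factor $Y_{\beta+1}/Y_\beta$ is a copy of some $T_\alpha$.

\begin{lem}\label{lem:filtered}
Every small set of generators of a filtered complex $Y$ lies in a small subcomplex $Y'$ such that the chain $Y'_\beta=Y'\cap Y_\beta$ has split factors. In particular, $Y$ is locally split.
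\end{lem}

\begin{proof}
Enlarge the set alternately in two ways. First, add small supports for the differentials of its members. Second, in each factor which it meets, enlarge it to the set of generators of some $T_\alpha(c)$ with $c$ small. After $\omega$ steps we obtain a small subcomplex whose non-zero factors have the form $T_\alpha(c)$. Now apply Proposition~\ref{prop:local} and Lemma~\ref{lem:split}(1).
\end{proof}

The quotients $Y/Y_\beta$ are filtered too. So $H^0(Y_\beta)$ is a subobject of $H^0(Y)$, and the quotient has injective transition maps.

\begin{prop}\label{prop:fg}
If $Y$ is filtered and $\tau$ is a limit ordinal, then every morphism $f\colon T_\alpha\to Y$ factors through $Y_\beta$ for some $\beta<\tau$.
\end{prop}

\begin{proof}
Define the \emph{level} of $a\in\Gamma(Y)$ as the least $\beta$ with $a\in\Gamma(Y_\beta)$. By the remark above, $a\in\Gamma(Y_\beta)$ as soon as $a_j\in H^0(Y_\beta)_j$ for a single $j$. The level is never a limit ordinal $\beta$. Indeed, $\rho$ is singular, so there is $j$ with $\cf\beta<\kappa_j$ or $\cf\beta>\rho$. Then $a_j$ comes from an earlier stage by Lemma~\ref{lem:ultra}(2).

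We show that all members of a solution $(a_\xi)$ in $Y$ of the $n$-th system of $\Lambda_\alpha$ have the same level. This suffices. Any two elements of $M$ differ in finitely many coordinates, so all $f(x)$ then have the same level $\beta<\tau$, and $f$ factors through $Y_\beta$.

Since $\lambda$ is regular, the level of $a_\xi$ is either constant, or positive and strictly increasing, on some unbounded set $A$. Suppose that it is strictly increasing. Choose $\delta$ with $\eta_\delta$ in $A$ and $t(\delta)=*$. Let $\beta_i+1$ be the level of $a_{\eta_\delta(i)}$, and represent this element by $y_i\in(Y^0_{\beta_i+1})_n$. Then $\ell_n(y_i)_i=dz$ for some $z$. Take $Y'$ as in Lemma~\ref{lem:filtered}, containing $z$ and all $y_i$. The class of $y_i$ in $H^0(Y'_{\beta_i+1}/Y'_{\beta_i})_n$ is non-zero.

We construct a cocycle $\varphi\colon Y'\to k\langle n\rangle$ along the chain. It extends from $Y'_\beta$ to $Y'_{\beta+1}$ because the factor is split. At $\beta=\beta_i$, Lemma~\ref{lem:split}(2) allows us to correct it by a cocycle on the factor so that $\varphi(y_i)=1$. Then $1=\varphi(\ell_n(y_i)_i)=\varphi(dz)=0$, a contradiction.

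So the level has a constant value $\beta$ on $A$. By (L2), every $a_\xi$ lies in the $n$-submodule $H^0(Y_\beta)_n$, and so has level at most $\beta$. If $\beta>0$, the images of the $a_\xi$ form a non-zero solution in $Y_\beta/Y_{\beta-1}$. By Lemma~\ref{lem:solutions}, none of these images vanishes. So all levels equal $\beta$.
\end{proof}

\section{An AB5 heart without a generator}\label{sec:heart}

\subsection{The $t$-structure}
We now choose a separated family $(\Lambda_\beta)$ by recursion. Suppose that $\Lambda_\alpha$ is given for $\alpha<\beta$. For $\gamma\le\beta$, let $(\U_\gamma,\V_\gamma)$ be the $t$-structure in $\D(R)$ generated by all shifts of $K$ and by the $T_\alpha$ with $\alpha<\gamma$. Then $\Lc\subseteq\U_\gamma$ and $\V_\gamma\subseteq\D_0$. Let $\tau_\gamma^{>0}$ be its truncation functor onto $\V_\gamma[-1]$.

The objects $\tau_\gamma^{>0}X$, where $\gamma\le\beta$ and $X$ is a complex of set-theoretic rank $<\gamma$, form a set up to isomorphism. Let $\nu$ be a cardinal which bounds the sizes of their cohomology modules and all cardinals in the earlier ladder sequences. Let $\Lambda_\beta$ be the first ladder sequence with $\lambda_0>\nu$ in the well-ordering of the universe. Put
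\[ \U=\bigcup_\beta\U_\beta,\qquad\V=\bigcap_\beta\V_\beta. \]

\begin{prop}\label{prop:heart}
The pair $(\U,\V)$ is a $t$-structure in $\D(R)$. Its heart $\Hc$ consists, up to isomorphism, of the filtered complexes.
\end{prop}

\begin{proof}
Clearly $\U[1]\subseteq\U$ and $\Hom(\U,\V[-1])=0$. Let $X$ have rank $<\gamma$. By Proposition~\ref{prop:orth}, no shift of any $T_\beta$ with $\beta\geq\gamma$ has a non-zero morphism to $\tau_\gamma^{>0}X$. So $\tau_\gamma^{>0}X\in\V[-1]$, and the truncation triangle of $X$ for $(\U_\gamma,\V_\gamma)$ serves for $(\U,\V)$.

A filtered complex $Y$ lies in $\D_0$ and has cohomology only in degree $0$, so $Y\in\V$. If its factors are among the $T_\alpha$ with $\alpha<\beta$, then $Y\in\U_\beta$. This follows by induction along the chain, using (T4) and Lemma~\ref{lem:embed}(2) at limit steps.

Conversely, let $X\in\Hc$, say $X\in\U_\beta$. The standard truncation of $X$ in degrees $\geq1$ lies in $\D_0$, hence in $\V[-1]$. So it vanishes, and we may take $X$ to be a free complex by Lemma~\ref{lem:embed}(3). In the rest of the proof, $\alpha$ and $\alpha'$ range over the ordinals $<\beta$.

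We build a continuous chain of filtered complexes $Y_\gamma$, with factors among the $T_\alpha$, and compatible chain maps $Y_\gamma\to X$ whose cones $Z_\gamma$ lie in $\V_\beta$. As $X$ and $Y_\gamma$ are in $\V_\beta$, the last condition says exactly that all maps
\[ \Hom(T_\alpha,Y_\gamma)\to\Hom(T_\alpha,X) \]
are injective. It holds for $Y_0=0$, and it passes to limit steps by Proposition~\ref{prop:fg}.

At a successor step we use a chain map $g\colon T_\alpha\to Z_\gamma$ which is not null-homotopic. Its components $T_\alpha\to Y_\gamma[1]$ and $T_\alpha\to X$ define an extension $Y_{\gamma+1}$ of $T_\alpha$ by $Y_\gamma$, and a chain map $Y_{\gamma+1}\to X$, such that $Z_{\gamma+1}$ is the cone of $g$. By Corollary~\ref{cor:schur}, all maps $\Hom(T_{\alpha'},g)$ are injective. So $Z_{\gamma+1}\in\V_\beta$.

Let $\theta>\rho$ be a regular cardinal larger than the number of generators of each $T_\alpha$. We perform $\theta$ rounds. In each round, we list all chain maps from the $T_\alpha$ to the current cone, and successively apply the above step to those which have not yet become null-homotopic. Let $Y$ and $Z$ be the final complex and cone. A chain map $T_\alpha\to Z$ involves fewer than $\theta$ generators of $Z$. So it was listed in some round, and it is null-homotopic. Hence $Z\in\V_\beta[-1]$. But $Z\in\U_\beta$, as it is the cone of a morphism in $\U_\beta$. Thus $Z=0$ and $X\cong Y$.
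\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:B}(2)]
By Proposition~\ref{prop:heart}, the functor $Y\mapsto H^0(Y)$ identifies $\Hc$ with a full subcategory of $\B$. The embedding is exact, since short exact sequences in $\Hc$ are triangles. A coproduct of filtered complexes is filtered. It is a coproduct in $\D_0$, hence in $\Hc$, and $H^0$ takes it to the coproduct in $\B$. So $\Hc$ is cocomplete, and the embedding preserves colimits. Every non-zero object of $\Hc$ has some $T_\alpha$ as a subobject, and is therefore non-zero in every place $j$.

To prove AB5, it suffices to treat direct systems indexed by a regular cardinal $\gamma$; the general case follows by the usual induction on the size of the index set \cite[Lemma 1.6]{AR}. Take such a system of monomorphisms in $\Hc$, and let $N\in\Hc$ be the kernel of its direct limit. Since $\rho$ is singular, there is $j$ with $\gamma<\kappa_j$ or $\gamma>\rho$. The functor $X\mapsto X_j$ is exact and is a left adjoint. By Lemma~\ref{lem:ultra}(2), it takes our direct limit to a direct limit of vector spaces. So $N_j=0$, and hence $N=0$. Thus $\Hc$ is AB5.

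A non-zero subobject of $T_\alpha$ contains some $T_\beta$, so it equals $T_\alpha$ by Corollary~\ref{cor:schur}. The $T_\alpha$ are therefore simple, and they are pairwise non-isomorphic by the same corollary. An abelian category with a generator has only a set of isomorphism classes of simple objects, since they are all quotients of the generator.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The objects $T_\alpha\in\D_0$ are non-zero. By Proposition~\ref{prop:orth}, for any set of objects of $\D_0$, all $T_\alpha$ with $\alpha$ large are left orthogonal to all shifts of its members. So no set cogenerates $\D_0$. For the same reason, the product over all ordinals
\[ F(X)=\prod_\alpha\Hom(T_\alpha,X) \]
has only a set of non-zero factors for each $X$. It defines a product-preserving homological functor from $\D_0$ to abelian groups. If $F\cong\Hom(Y,?)$, then every $T_\alpha$ is a direct summand of $Y$ by the Yoneda lemma. This contradicts $\Hom(T_\alpha,Y)=0$ for large $\alpha$.
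\end{proof}

\begin{thebibliography}{CGR14}
\bibitem[AR94]{AR} J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable and accessible categories}, Cambridge University Press, 1994.
\bibitem[AJS03]{AJS} L.~Alonso Tarr\'{\i}o, A.~Jerem\'{\i}as L\'opez and M.~J.~Souto Salorio, Construction of $t$-structures and equivalences of derived categories, \emph{Trans. Amer. Math. Soc.} 355 (2003).
\bibitem[Bon19]{Bo} M.~V.~Bondarko, On perfectly generated weight structures and adjacent $t$-structures, arXiv:1909.12819.
\bibitem[CGR14]{CGR} C.~Casacuberta, J.~J.~Guti\'errez and J.~Rosick\'y, Are all localizing subcategories of stable homotopy categories coreflective?, \emph{Adv. Math.} 252 (2014); arXiv:1106.2218.
\bibitem[CN09]{CN} C.~Casacuberta and A.~Neeman, Brown representability does not come for free, \emph{Math. Res. Lett.} 16 (2009).
\bibitem[Dev84]{De} K.~J.~Devlin, \emph{Constructibility}, Springer, 1984.
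\bibitem[EM02]{EM} P.~C.~Eklof and A.~H.~Mekler, \emph{Almost free modules}, revised edition, North-Holland, 2002.
\bibitem[Jec03]{Je} T.~Jech, \emph{Set theory}, third edition, Springer, 2003.
\bibitem[Jen72]{Jen} R.~B.~Jensen, The fine structure of the constructible hierarchy, \emph{Ann. Math. Logic} 4 (1972).
\bibitem[Kra02]{K02} H.~Krause, A Brown representability theorem via coherent functors, \emph{Topology} 41 (2002).
\bibitem[Kra10]{K10} H.~Krause, Localization theory for triangulated categories, in \emph{Triangulated categories}, Cambridge University Press, 2010; arXiv:0806.1324.
\bibitem[Mod16]{Mo} G.~C.~Modoi, The dual of Brown representability for some derived categories, \emph{Ark. Mat.} 54 (2016).
\bibitem[M\v S12]{MS} G.~C.~Modoi and J.~\v S\v tov\'{\i}\v cek, Brown representability often fails for homotopy categories of complexes, \emph{J. K-Theory} 9 (2012); arXiv:1012.4109.
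\bibitem[Nee01]{N} A.~Neeman, \emph{Triangulated categories}, Princeton University Press, 2001.
\bibitem[Nee21]{N21} A.~Neeman, The $t$-structures generated by objects, \emph{Trans. Amer. Math. Soc.} 374 (2021); arXiv:1808.05267.
\bibitem[PS15]{PS} C.~E.~Parra and M.~Saor\'{\i}n, Direct limits in the heart of a $t$-structure: the case of a torsion pair, \emph{J. Pure Appl. Algebra} 219 (2015), and the addendum, ibid. 220 (2016).
\bibitem[Pos17]{Po} L.~Positselski, Abelian right perpendicular subcategories in module categories, arXiv:1705.04960.
\bibitem[P\v S19]{PoSt} L.~Positselski and J.~\v S\v tov\'{\i}\v cek, Exactness of direct limits for abelian categories with an injective cogenerator, \emph{J. Pure Appl. Algebra} 223 (2019); arXiv:1805.05156.
\bibitem[Sao24]{Sa} M.~Saor\'{\i}n, Hearts of set-generated $t$-structures have a set of generators, arXiv:2408.01378.
\bibitem[S\v S20]{SS} M.~Saor\'{\i}n and J.~\v S\v tov\'{\i}\v cek, $t$-structures with Grothendieck hearts via functor categories, arXiv:2003.01401.
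\bibitem[S\v SV17]{SSV} M.~Saor\'{\i}n, J.~\v S\v tov\'{\i}\v cek and S.~Virili, $t$-structures on stable derivators and Grothendieck hearts, arXiv:1708.07540.
\bibitem[She07]{Sh07} S.~Shelah, $\aleph_n$-free abelian group with no non-zero homomorphisms to $\mathbb Z$, \emph{Cubo} 9 (2007).
\bibitem[She10]{Sh10} S.~Shelah, Diamonds, \emph{Proc. Amer. Math. Soc.} 138 (2010); arXiv:0711.3030.
\bibitem[Wra74]{Wr} G.~Wraith, Artin glueing, \emph{J. Pure Appl. Algebra} 4 (1974).
\end{thebibliography}

\end{document}
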